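\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main-theo}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\JJJ{\mathcal J}
\newcommand\LLL{\mathcal L}
\newcommand\OOO{\mathcal O}
\newcommand\III{\mathcal I}
\newcommand\NNN{\mathcal N}
\newcommand\lra{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title[Flexes of Klein's quartic and invariant theta functions]
{The quotient of the Jacobian of Klein's quartic curve:\\
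flexes and invariant theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markushevich and Moreau proved that the Jacobian of Klein's quartic, divided by
its group of $336$ automorphisms, is the weighted projective space
$\PP(1,2,4,7)$. This is a case of the Bernstein--Schwarzman conjecture, since
settled in general by Rains. We give a short geometric proof that needs no
computer, no character formula and no study of singularities. The equation of
the quartic yields invariant theta functions of degrees $1,2,4$ whose common
zeros are $48$ points coming from the flexes. A Koszul complex provides an
invariant of degree $7$ that vanishes at none of them, and the equality
$3!\cdot1\cdot2\cdot4\cdot7=336$ finishes the proof.
\end{abstract}

\maketitle

\section{Introduction}

The Bernstein--Schwarzman conjecture \cite{BS} is a crystallographic analogue of
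Chevalley's theorem. It predicts that $\CC^n/\Gamma$ is a weighted projective
space whenever $\Gamma$ is an irreducible complex crystallographic reflection
group. For groups of Coxeter type, it goes back to the work of Looijenga
\cite{Loo}, Kac--Peterson \cite{KP} and Bernstein--Schwarzman. Markushevich and
Moreau \cite{MM2} settled the first other case of rank greater than $2$, the
group $[K_{24}]$ of Popov's list \cite{Po}. This group is the extension of the
period lattice of Klein's quartic
\[
C=\{F=0\}\subset\PP^2,\qquad F=x^3y+y^3z+z^3x,
\]
by $G=\{\pm1\}\times\Aut(C)$. The purpose of this note is to give a simpler
proof of their result.

\begin{main-theo}[Theorem~\ref{main}]
Let $\JJJ$ be the Jacobian of $C$, and let $G$ be its group of automorphisms as
a principally polarized abelian variety, of order $336$. Then
$\JJJ/G\simeq\PP(1,2,4,7)$.
\end{main-theo}

We know of two earlier proofs. The one in \cite{MM2} uses a theta
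transformation formula, Gauss sums and computer calculations to realize
$\JJJ/G$ as an octic in $\PP(1,1,2,4,7)$. It then recognizes this octic from
its singularities, which were determined in \cite{MM1}. Rains \cite{Ra}
afterwards proved the whole conjecture, together with its analogue in positive
characteristic and the polynomiality of the invariant algebra for suitable line
bundles. His proof goes case by case. It combines direct descriptions of some
quotients with machine computations of invariants for the others, and he asks
for more conceptual arguments in the computational cases. We treat only
$[K_{24}]$, and only over $\CC$. What is new here is the proof, not the
statement.

Our strategy is to work with a $G$-invariant theta divisor $\Theta$ and to find
invariant sections $f_k$ of $\OOO_\JJJ(k\Theta)$, for $k=1,2,4,7$, with no
common zero. The first is the equation of $\Theta$. A point of $\Theta$ is a
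pair of points of $C$, so it splits the restriction of $F$ to the line through
that pair into two binary quadratic forms. Their joint invariant gives $f_2$,
and the product of their discriminants gives $f_4$. Both vanish only when the
line is an inflectional tangent. Finally, the obstruction to finding $f_7$ lies
in $H^3(\JJJ,\OOO_\JJJ)$, because $7=1+2+4$, and this space has no non-zero
invariants.

Several ingredients are borrowed. The invariant theta characteristic is
classical; see \cite[Example~2.8]{Do}, which also refers to proofs by Burns and
by Dolgachev--Kanev. The orbit of $48$ points appears in \cite[Section~3]{MM1},
where it is found from the period lattice. The closing argument, that
invariants of the right degrees with no common zero generate all invariants, is
standard and is also the test used in \cite{Ra}. Cohen--Macaulay properties of
such invariant algebras, which are close in spirit to our Koszul argument, are
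discussed in \cite[Section~2.4]{Ra}. No result of \cite{MM1,MM2,Ra} is used in
the proof.

Section~\ref{sec:prelim} recalls the classical facts we need and introduces
$\Theta$. We construct $f_2$ and $f_4$ in Section~\ref{sec:24}, and $f_7$ in
Section~\ref{sec:7}. The Main Theorem is deduced in Section~\ref{sec:main}.

\section{The curve, the group and the invariant theta divisor}
\label{sec:prelim}

Let $V=H^0(C,K_C)^*$, so that $C$ is canonically embedded in the plane $\PP(V)$
of lines in $V$, and $F\in\Sym^4V^*$. We have $\JJJ=V/\Lambda$ with
$\Lambda=H_1(C,\ZZ)$. We use two facts about $C$ due to Klein (see \cite{El}).
\begin{itemize}
\item[(K1)] The group $H=\Aut(C)$ is simple of order $168$. It contains an
element $\sigma$ acting on $V$ by $\diag(\zeta,\zeta^4,\zeta^2)$, where
$\zeta=e^{2\pi i/7}$.
\item[(K2)] The curve $C$ has $24$ flexes. They are all ordinary, and $H$
permutes them transitively.
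\end{itemize}
Since $H$ has no non-trivial character, it fixes $F$ and acts on $V$ with
determinant $1$. By Torelli's theorem, the automorphism group of the polarized
Jacobian is $G=\{\pm1\}\times H\subset\mathbf{GL}(V)$. Thus $G$ fixes $F$, and
$\det g=\pm1$ for all $g\in G$.

The following lemma is well known; we include a proof for completeness.

\begin{lemma}\label{theta-char}
There is an $H$-invariant divisor class $\vartheta$ on $C$ with
$2\vartheta=K_C$.
\end{lemma}

\begin{proof}
Let $E$ be the intersection form on $\Lambda$. By the Riemann--Mumford relation
\cite{Mu}, sending $\vartheta$ to the function
$\eta\mapsto h^0(\vartheta+\eta)+h^0(\vartheta)\bmod 2$ is a bijection from
theta characteristics onto the quadratic forms on $\JJJ[2]=\Lambda/2\Lambda$
with polar form $E\bmod 2$. This bijection is $H$-equivariant, so it is enough
to find an invariant such form.

The endomorphism $\beta=\sigma+\sigma^2+\sigma^4$ of $\Lambda$ acts on $V$ as
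the scalar $\zeta+\zeta^2+\zeta^4$, so it commutes with $H$. Its adjoint with
respect to $E$ is $\beta^*=\sigma^{-1}+\sigma^{-2}+\sigma^{-4}=-1-\beta$. The
function $q(\lambda)=E(\beta\lambda,\lambda)$ is therefore $H$-invariant, and
\[
q(\lambda+\mu)-q(\lambda)-q(\mu)=E\big((\beta-\beta^*)\lambda,\mu\big)
\equiv E(\lambda,\mu)\pmod 2 .
\]
So $q\bmod 2$ is the form we need.
\end{proof}

We identify $\JJJ$ with $\Pic^2(C)$ by adding $\vartheta$. Then $H$ acts on
$\Pic^2(C)$ in the natural way, and $-1$ acts by $D\mapsto D':=K_C-D$. The
theta divisor $\Theta\subset\Pic^2(C)$, which consists of the effective
classes, is stable under $H$ and, by Riemann--Roch, under $-1$. Hence
$\LLL=\OOO_\JJJ(\Theta)$, viewed as a sheaf of rational functions, is
$G$-linearized, and its canonical section $f_1$, with divisor $\Theta$, is
invariant. As $\LLL$ defines a principal polarization, it is ample and
(see \cite[Chapter~3]{BL})
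\begin{equation}\label{coh}
\Theta^3=6,\qquad h^0(\JJJ,\LLL^k)=k^3,\qquad H^i(\JJJ,\LLL^k)=0
\qquad(k\geq1,\ i\geq1).
\end{equation}

Since $C$ is not hyperelliptic, the Abel--Jacobi map is an isomorphism from the
symmetric square $C^{(2)}$ onto $\Theta$. So $\Theta$ is smooth, and we regard
its points as effective divisors $D$ of degree $2$. Let $\ell_D\subset\PP(V)$
be the line spanned by $D$; for $D=2p$ it is the tangent line at $p$. The usual
description of the differential of the Abel--Jacobi map
\cite[Chapter~IV]{ACGH} says that the tangent plane $T_D\Theta\subset V$ is the
cone over $\ell_D$. Thus
\begin{equation}\label{gauss}
\PP(T_D\Theta)=\ell_D=\ell_{D'},\qquad \ell_D\cdot C=D+D'.
\end{equation}

\section{Invariant theta functions of degrees 2 and 4}
\label{sec:24}

Consider the finite set
\[
Z=\{\,2p,\ (2p)'\ :\ p\text{ is a flex of }C\,\}\subset\Theta .
\]
The tangent at a flex $p$ cuts out $3p+r$ with $r\neq p$, so $(2p)'=p+r$ is not
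a double point. By (K2), $Z$ is therefore a single $G$-orbit of $48$ points.
The stabilizer of each of them has order $336/48=7$.

For a $2$-dimensional vector space $W$, the polarized discriminant is a
canonical symmetric pairing
$\Sym^2W^*\times\Sym^2W^*\to(\bigwedge^2W^*)^{\otimes2}$. In coordinates $u,v$
on $W$, it reads
\[
\langle au^2+2buv+cv^2,\ a'u^2+2b'uv+c'v^2\rangle
=(ac'-2bb'+ca')\,(u\wedge v)^{\otimes2}.
\]
For non-zero quadratic forms $Q,Q'$, it has the following two properties.
\begin{itemize}
\item[(P1)] $\langle Q,Q\rangle=0$ if and only if $Q$ has a double root in
$\PP(W)$.
\item[(P2)] If $Q$ has a double root $p$, then $\langle Q,Q'\rangle=0$ if and
only if $Q'(p)=0$.
\end{itemize}
To see (P2), choose coordinates in which $Q=v^2$; the pairing is then given by
$a'=Q'(1,0)$.

\begin{proposition}\label{f24}
There exist $f_2\in H^0(\JJJ,\LLL^2)^G$ and $f_4\in H^0(\JJJ,\LLL^4)^G$ such
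that the set of common zeros of $f_1,f_2,f_4$ is $Z$.
\end{proposition}

\begin{proof}
\emph{Step} 1: \emph{two pluricanonical forms on $\Theta$.}
Let $D\in\Theta$. By \eqref{gauss}, we can write
\[
F|_{T_D\Theta}=Q\,Q',
\]
where $Q,Q'$ are quadratic forms on $T_D\Theta$ whose divisors on $\ell_D$ are
$D$ and $D'$. The pair $(Q,Q')$ is unique up to replacing it by
$(tQ,t^{-1}Q')$ with $t\in\CC^*$. Hence
\[
s_2(D)=\langle Q,Q'\rangle,\qquad
s_4(D)=\langle Q,Q\rangle\,\langle Q',Q'\rangle
\]
are well-defined elements of the fibers of $\omega_\Theta^2$ and
$\omega_\Theta^4$ at $D$. The divisors $D\subset\ell_D$ form a relative divisor
of degree $2$ in the $\PP^1$-bundle $\PP(T\Theta)\to\Theta$, namely the
universal divisor over $C^{(2)}$. So, locally on $\Theta$, we can choose $Q$,
and then $Q'=F/Q$, to depend regularly on $D$. Thus $s_k$ is a regular section
of $\omega_\Theta^k$ for $k=2,4$.

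\emph{Step} 2: \emph{their common zeros.}
By (P1), $s_4(D)=0$ if and only if one of $D,D'$ is a double point $2p$. In
that case, by (P2), $s_2(D)=0$ if and only if $p$ also occurs in the other one.
This means that $\ell_D\cdot C\geq3p$, that is, $p$ is a flex. So the set of
common zeros of $s_2$ and $s_4$ is $Z$.

\emph{Step} 3: \emph{invariance.}
The differential of $g\in G$ at any point of $\JJJ$ is
$g\in\mathbf{GL}(V)$ itself. It maps $T_D\Theta$ to $T_{gD}\Theta$ and
preserves $F$. The induced map $\ell_D\to\ell_{gD}$ takes the unordered pair of
divisors $\{D,D'\}$ to $\{gD,(gD)'\}$. This is clear for $g\in H$; for $g=-1$,
the induced map is the identity and $gD=D'$. Since $s_2$ and $s_4$ are
symmetric in $Q$ and $Q'$, they are $G$-invariant.

\emph{Step} 4: \emph{extension to $\JJJ$.}
The adjunction isomorphism
$\omega_\Theta\simeq(\omega_\JJJ\otimes\LLL)|_\Theta$ is $G$-equivariant, and
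$\omega_\JJJ=\bigwedge^3V^*\otimes\OOO_\JJJ$. Since $\det g=\pm1$, we get
equivariant isomorphisms $\omega_\Theta^k\simeq\LLL^k|_\Theta$ for $k=2,4$. By
\eqref{coh}, $H^1(\JJJ,\LLL^{k-1})=0$, so $s_k$ extends to a section of
$\LLL^k$ on $\JJJ$. The average of this extension over $G$ is an invariant
section $f_k$ that still restricts to $s_k$. As $f_1$ vanishes exactly on
$\Theta$, Step~2 completes the proof.
\end{proof}

\section{An invariant theta function of degree 7}
\label{sec:7}

\begin{proposition}\label{f7}
There exists $f_7\in H^0(\JJJ,\LLL^7)^G$ that vanishes at no point of $Z$.
\end{proposition}

\begin{proof}
The stabilizer of a point $D\in Z$ has order $7$, so it acts trivially on the
fiber of $\LLL^7$ at $D$. Moving a non-zero vector of this fiber around the
orbit, we obtain a nowhere-vanishing invariant section of $\LLL^7|_Z$. Taking
$G$-invariants is exact, so this section lifts to $H^0(\JJJ,\LLL^7)^G$ provided
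that
\begin{equation}\label{obstruction}
H^1(\JJJ,\III_Z\otimes\LLL^7)^G=0 .
\end{equation}

The zero scheme of $f_1,f_2,f_4$ is finite by Proposition~\ref{f24}, and its
length is $1\cdot2\cdot4\cdot\Theta^3=48$. Hence it is the reduced scheme $Z$,
and the Koszul complex of $f_1,f_2,f_4$ is a $G$-equivariant resolution of
$\III_Z$. Tensored with $\LLL^7$, it becomes
\[
0\lra\OOO_\JJJ\lra\LLL\oplus\LLL^2\oplus\LLL^4\lra
\LLL^3\oplus\LLL^5\oplus\LLL^6\lra\III_Z\otimes\LLL^7\lra0,
\]
where $\OOO_\JJJ=\LLL^{7-1-2-4}$ has its natural linearization. Let $\NNN$ be
the image of the middle arrow. By \eqref{coh}, the two direct sums have no
higher cohomology, so there are equivariant isomorphisms
\[
H^1(\JJJ,\III_Z\otimes\LLL^7)\simeq H^2(\JJJ,\NNN)\simeq H^3(\JJJ,\OOO_\JJJ).
\]
The last space is Serre dual to $H^0(\JJJ,\omega_\JJJ)=\bigwedge^3V^*$, on
which $-1\in G$ acts by $-1$. This proves \eqref{obstruction}.
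\end{proof}

\section{The invariant algebra and the quotient}
\label{sec:main}

Set $S=\bigoplus_{k\geq0}H^0(\JJJ,\LLL^k)$. Since $\LLL$ is ample and
$G$-linearized, $S$ is a finitely generated domain of dimension $4$, with
$\Proj S=\JJJ$ and $\Proj S^G=\JJJ/G$.

\begin{theorem}\label{main}
The sections $f_1,f_2,f_4,f_7$ are algebraically independent and generate
$S^G$. In particular, $\JJJ/G\simeq\PP(1,2,4,7)$.
\end{theorem}

\begin{proof}
Let $P=\CC[f_1,f_2,f_4,f_7]\subset S^G$. By Propositions~\ref{f24}
and~\ref{f7}, the $f_k$ have no common zero on $\JJJ$. So
$S/(f_1,f_2,f_4,f_7)$ is finite-dimensional, and $S$ is a finite $P$-module by
the graded Nakayama lemma. It follows that $\dim P=4$, so the $f_k$ are
algebraically independent.

The rank of $S$ over $P$ is the limit at $t=1$ of the ratio of their Hilbert
series. By \eqref{coh}, the Hilbert series of $S$ is
$1+\sum_{k\geq1}k^3t^k\sim6/(1-t)^4$. Therefore
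\[
[\Frac S:\Frac P]
=\lim_{t\to1}\frac{6\,(1-t)(1-t^2)(1-t^4)(1-t^7)}{(1-t)^4}
=6\cdot1\cdot2\cdot4\cdot7=336 .
\]
The group $G$ acts faithfully on $\JJJ$, hence on $S$, so
$[\Frac S:(\Frac S)^G]=336$ as well. Thus $(\Frac S)^G=\Frac P$. Every element
of $S^G$ then lies in $\Frac P$ and is integral over $P$. A polynomial ring is
integrally closed, so $S^G=P$.
\end{proof}

\begin{remark}
The symmetric line bundle chosen in \cite{MM2} to represent the polarization is
not $G$-invariant, so only its even powers are used there. It differs from
$\LLL$ by a line bundle of order $2$, and the two have the same square. By
Theorem~\ref{main}, the even part of $S^G$ is generated by
\[
y_0=f_1^2,\qquad y_1=f_2,\qquad y_2=f_4,\qquad y_3=f_1f_7,\qquad y_4=f_7^2,
\]
with the single relation $y_0y_4=y_3^2$. This is the octic in $\PP(1,1,2,4,7)$
found in \cite{MM2}.
\end{remark}

\end{document}
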